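\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Lev}{Lev}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\def\mfg{\mathfrak{g}}
\def\mfh{\mathfrak{h}}
\def\mfk{\mathfrak{k}}
\def\mfl{\mathfrak{l}}
\def\mfn{\mathfrak{n}}
\def\mfp{\mathfrak{p}}
\def\mfs{\mathfrak{s}}
\def\mfv{\mathfrak{v}}
\def\mfz{\mathfrak{z}}
\def\gnc{\mathfrak{g}_{\rm nc}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\R{\mathbf{R}}
\def\C{\mathbf{C}}
\def\Q{\mathbf{Q}}
\def\la{\langle}
\def\ra{\rangle}
\def\eps{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
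\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newtheorem{notarem}{Notation and Remarks}[section]

\begin{document}

\title[D'Atri Structures on $\R^n$]{Homogeneous D'Atri Structures on $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gordon and Nikonorov showed that a geodesic orbit manifold diffeomorphic to $\R^n$ is a solvmanifold and fibers over a symmetric space, with totally geodesic nilmanifolds as fibers. We obtain the same conclusions for every homogeneous D'Atri metric on $\R^n$ with unimodular isometry group. We also write the metric down and prove a converse, which reduces the classification of these spaces to that of two-step D'Atri nilmanifolds.

\vspace{2mm}\noindent 2020 Mathematics Subject Classification: 53C20, 53C25, 53C30.

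\vspace{2mm}\noindent Key words and phrases: homogeneous Riemannian manifolds, D'Atri spaces, geodesic orbit manifolds, solvmanifolds.
\end{abstract}

\maketitle

\section{Introduction}

A Riemannian manifold is a \emph{D'Atri space} if its local geodesic symmetries preserve the Riemannian measure. A complete manifold is a \emph{G.O. manifold} if each geodesic is an orbit of a one-parameter group of isometries. G.O. manifolds are homogeneous D'Atri spaces \cite{KPV}, and their isometry groups are unimodular (Lemma~\ref{lem.basic}). Gordon and Nikonorov \cite[Theorem 1.1]{GN} described the G.O. manifolds diffeomorphic to $\R^n$. Our aim is to show that their description follows from these weaker properties alone, and to sharpen it to an equivalence.

We first define the models. Let $P$ be a symmetric space of noncompact type, possibly a point, with isometry algebra $\mfk+\mfp$, Killing form $B$ and Iwasawa group $S$. Let $P_1,\dots,P_r$ be its irreducible Hermitian factors, let $\kappa_i$ span the center of the isotropy algebra of $P_i$, and put $\alpha_i=B(\kappa_i,\cdot)|_{\mfs}$. On $S\simeq P$, the form $d\alpha_i$ is a nonzero multiple of the K\"ahler form of $P_i$. Let $N$ be a \emph{nilmanifold} (a simply connected nilpotent group with a left-invariant metric) of step at most two, and let $Z=(Z_1,\dots,Z_r)$ be vectors in the center $\mfz$ of $\mfn$. We write $M(P,N,Z)$ for $S\times N$ with the left-invariant metric
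\begin{equation}\label{eq.model}
|X+Y|^2=|X|_P^2+\Big|Y+\sum_i\alpha_i(X)Z_i\Big|_N^2,\qquad X\in\mfs,\ Y\in\mfn .
\end{equation}
For $\sigma\in[0,\infty)^r$, let $N^\sigma$ be obtained from $N$ by replacing the inner product on the orthogonal summand $\mfz$ with $\la(I+\sum\sigma_iZ_i\otimes Z_i)^{-1}\cdot,\cdot\ra$.

\begin{theorem}\label{thm.main}
Let $M$ be a homogeneous D'Atri space that is diffeomorphic to $\R^n$ and has unimodular isometry group. Then:
\begin{enumerate}
\item There is a Riemannian submersion of $M$ onto a symmetric space $P$ of noncompact type whose fibers are totally geodesic and isometric to a D'Atri nilmanifold $N$ of step at most two.
\item $S\times N$ acts simply transitively on $M$ by isometries. More precisely, $M$ is isometric to some $M(P,N,Z)$.
\end{enumerate}
Conversely, every $M(P,N,Z)$ has unimodular isometry group, and it is a D'Atri space if and only if all the nilmanifolds $N^\sigma$ are D'Atri spaces.
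\end{theorem}

Many of these spaces are not G.O. manifolds (Example~\ref{ex.H}). Unimodularity cannot be omitted, since (1) fails for the nonsymmetric Damek--Ricci spaces (Remark~\ref{rem.DR}). We do not classify the spaces with non-unimodular isometry group, nor the two-step D'Atri nilmanifolds.

We also prove the following.
\begin{itemize}
\item In a complete analytic D'Atri space, homogeneous or not, inner products of Jacobi fields are algebraic functions of $t$ and finitely many exponentials $e^{\lambda t}$ (Theorem~\ref{thm.jacobi}). Together with unimodularity, this property characterizes the spaces $M(P,N,Z)$ among homogeneous metrics on $\R^n$ (Theorem~\ref{thm.rn}).
\item A complete metric on $\R^n$ is one of the models as soon as each geodesic has the form $\exp(tX_1)\cdots\exp(tX_k)p$ with Killing fields $X_j$ (Corollary~\ref{cor.k}). The theorem of \cite{GN} concerns $k=1$; geodesics with $k=2$ are studied in \cite{AS}.
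\item For a simply connected homogeneous D'Atri space with unimodular isometry group $G$, of any topology, the noncompact part of a Levi factor is normal and $\Lev(G)\Nil(G)$ is transitive (Theorem~\ref{thm.levi}). For G.O. manifolds see \cite[Section 3.1]{GN}.
\end{itemize}

We briefly review earlier work. Gordon \cite{Gor96} proved that G.O. nilmanifolds have step at most two. The models with $N$ abelian occur in her study of naturally reductive spaces \cite{Gor85}. Xu, Deng and Yan \cite{XDY} extended the fibration theorem of \cite{GN} to G.O. Finsler metrics. These arguments rest on the isometries that the G.O. condition supplies, whereas the D'Atri condition supplies none. Indeed, Kaplan \cite{Kap} showed that all groups of Heisenberg type are D'Atri spaces, although not all are G.O. manifolds. Homogeneous D'Atri spaces have been classified in dimension four \cite{AK}, and those of Iwasawa type were studied in \cite{Dru}. By work of Heber, the irreducible simply connected ones of nonpositive curvature are symmetric or Damek--Ricci spaces; see \cite{Heb} and \cite[Theorem 33]{KPP}.

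Theorem~\ref{thm.jacobi} combines two borrowed ideas. One is Nikolayevsky's proof that the density of a harmonic manifold is an exponential polynomial \cite{Nik}. The other is Mok's algebraicity argument for holomorphic isometries \cite{Mok}. We then treat the exponents as algebraic functions of the initial velocity; their Galois group plays a role like that of the little Weyl group in \cite{Knop}. The missing isometries are constructed from these functions.

Section~\ref{sec.back} collects the background material, and Section~\ref{sec.main} contains the proofs of the results above.

\section{Background on homogeneous spaces and differential fields}\label{sec.back}

All manifolds are connected.

\begin{notarem}\label{nota.hom}
(1) Let $M=G/H$, where $G$ is a closed connected group of isometries and $H$ is the isotropy group at $o$. Fraktur letters denote Lie algebras. We write $\Lev$, $\Rad$ and $\Nil$ for a Levi factor, the radical and the nilradical, $\gnc$ for the noncompact part of $\Lev(\mfg)$, and $B$ for the Killing form. Recall that $\mfh\cap\Nil(\mfg)=0$. Viewing $\mfg$ as Killing fields, set $b(X,Y)=\la X,Y\ra_o$.

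(2) We identify $T_o^*M$ with the annihilator $V\subset\mfg^*$ of $\mfh$, and write points of $T^*M$ as $g\cdot v$ with $g\in G$, $v\in V$. The \emph{momentum} of $g\cdot v$ is $v\circ\Ad g^{-1}$. Let $D_f=\{\cdot,f\}$ be the derivative along the Hamiltonian flow of $f$. Put $E=\frac12|v|^2$ and $D=D_E$. A $G$-invariant $f$ is the same as an $H$-invariant function on $V$. Its flow conserves the momentum, so its trajectory through $\xi\in V$ is $g(t)\cdot v(t)$, where $g(0)=e$ and
\begin{equation}\label{eq.ham}
g^{-1}g'\equiv df(v)\bmod\mfh,\qquad v(t)=\xi\circ\Ad g(t).
\end{equation}
In particular, if $df(\xi)$ is represented by $X$ with $\xi\circ\ad X=0$, the trajectory is $\exp(tX)\cdot\xi$.
\end{notarem}

\begin{lemma}\label{lem.basic}
Let $G=\Isom_0(M)$ be transitive.
\begin{enumerate}
\item If $M$ is simply connected, every derivation of $\mfg$ that is skew-symmetric for $b$ lies in $\ad\mfh$.
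\item $G$ is unimodular if every geodesic has the form $\exp(tX_1)\cdots\exp(tX_k)p$ with $X_j\in\mfg$. It is also unimodular if $M=G'/H'$, where $G'$ is a unimodular Lie group acting isometrically and $\Ad_{G'}(H')$ is compact.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Such a derivation generates automorphisms of the universal cover of $G$, and these induce isometries of $M$ fixing $o$.

(2) The function $\beta=\log\det\Ad$ descends to $M$ and has $G$-invariant gradient. An invariant vector field corresponds to an $\Ad(H)$-fixed $X\in\mfg$. Its flow is right translation by $\exp tX$, so its divergence is $-\tr\ad X$. Hence $\Delta\beta=-|\nabla\beta|^2$. In the first case $\beta$ is affine along geodesics, so $\Delta\beta=0$. In the second case the divergence formula for $G'$ gives $\Delta\beta=0$.
\end{proof}

\begin{notarem}\label{nota.diff}
(1) In a field of characteristic zero with a derivation $D$, a \emph{first integral} is an element killed by $D$. An \emph{eigenfunction} is an element $z\ne0$ whose \emph{eigenvalue} $Dz/z$ is a first integral. A \emph{time function} is a solution of $Dy=1$. Eigenfunctions with $\Q$-independent eigenvalues are algebraically independent over the first integrals, since their monomials have distinct eigenvalues. Derivations and Poisson brackets extend uniquely to algebraic extensions, and so commute with Galois automorphisms.

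(2) We use the Kolchin--Ostrowski theorem \cite{Kol}. Let $K\subset K'$ be differential fields with the same constants, and let $x,y_1,\dots,y_m\in K'$ satisfy $x'\in K$ and $y_j'/y_j\in K$. If these elements are algebraically dependent over $K$, then $x\in K$ or a nontrivial Laurent monomial in the $y_j$ lies in $K$. The element $x$ may be omitted from both hypothesis and conclusion.

(3) Let $\nu$ be a discrete valuation, trivial on $\C$, with valuation ring $\mathcal O$ and uniformizer $\pi$. A finite valued extension embeds in some $K((\pi^{1/e}))$, where $K\supset\C$ is finite over the residue field. A derivation or Poisson bracket that preserves $\mathcal O$ extends termwise to this field and preserves $K[[\pi]]$. For such a bracket, $\{\pi,\pi\}=0$ gives
\begin{equation}\label{eq.val}
\nu(\{f_1,f_2\})\ge\nu(f_1)+\nu(f_2)-1.
\end{equation}
\end{notarem}

\begin{lemma}\label{lem.val}
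Let $\partial$ be a derivation preserving $\mathcal O$. In any finite valued extension, every eigenvalue $\lambda$ of $\partial$ has $\nu(\lambda)\ge0$. Consequently, if $\partial$ preserves a finitely generated normal domain over $\C$, its eigenvalues in algebraic extensions are integral over that domain.
\end{lemma}

\begin{proof}
If $\nu(\partial\pi)\ge1$, then $\nu(\partial z)\ge\nu(z)$ for all $z$. If $\nu(\partial\pi)=0$, then $\partial$ lowers every nonzero finite valuation by exactly one, so nonzero first integrals have valuation zero.
\end{proof}

\begin{definition}
An analytic function $\R\to\C$ is \emph{exp-algebraic} if it is algebraic over a field $\C(t,e^{\lambda_1t},\dots,e^{\lambda_mt})$, $\lambda_j\in\C$. Given a monic polynomial $Q$, a function $\varphi$ on an interval is \emph{of type} $(Q,d)$ if $\sum_{k=0}^da_k\varphi^k=0$ for some solutions $a_k$ of $Q(d/dt)a=0$, not all zero.
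\end{definition}

\begin{lemma}\label{lem.type}
\begin{enumerate}
\item Types are preserved by $\varphi\mapsto c_1\varphi+c_2$. Suppose that $\varphi_j$ has type $(Q_j,d)$ on intervals exhausting $\R$, that $\varphi_j\to\varphi$ pointwise, and that $Q_j\to Q$ with fixed degree. Then $\varphi$ has type $(Q,d)$.
\item If the roots of $Q$ are imaginary, a finite sum $\varphi$ of analytic functions of type $(Q,d)$ on $\R$ satisfies $\liminf_{t\to\infty}t^{-1}\log|\varphi(t)|\le0$.
\item If the roots of $Q$ are imaginary and simple, no strictly increasing function on $\R$ has type $(Q,d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first claim is clear. For the second, normalize the initial data of $(a_0,\dots,a_d)$ and pass to a subsequence.

(2) The sum satisfies a polynomial equation whose coefficients are exponential polynomials with imaginary exponents. These grow at most polynomially, and the leading one stays away from zero along a sequence $t_j\to\infty$.

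(3) Take a relation of least degree. Its coefficients are trigonometric polynomials, so there are $t_j\to\infty$ with $a_k(t+t_j)\to a_k(t)$ for all $k,t$. Fix $t$ where the leading coefficient is nonzero. Then $\varphi(t+t_j)$ is bounded, so $\varphi$ has a finite limit $l$ at $+\infty$. It follows that $\sum a_kl^k\equiv0$. Dividing the relation by $\varphi-l$ lowers its degree, a contradiction.
\end{proof}

\section{The main results}\label{sec.main}

We call $G/H$ \emph{exp-algebraic} if $\la X,Y\ra$ is exp-algebraic along every geodesic, for all $X,Y\in\mfg$. The structure theory below uses the D'Atri condition only through the next theorem.

\begin{theorem}\label{thm.jacobi}
In a complete real-analytic D'Atri space, the inner product of any two Jacobi fields along a geodesic is exp-algebraic. In particular, homogeneous D'Atri spaces are exp-algebraic.
\end{theorem}

\begin{proof}
Work in a parallel orthonormal frame along the geodesic $\gamma$. Let $Y$ and $\widetilde Y$ be the matrix solutions of the Jacobi equation with initial data $(I,0)$ and $(0,I)$. Near $0$, the matrix $W=Y^{-1}\widetilde Y$ is symmetric and $W'=(Y^TY)^{-1}$. The solution with initial data $(0,I)$ at time $s$ is
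$$J(s,t)=Y(t)\,(W(t)-W(s))\,Y(s)^T .$$
The function $\Theta(s,t)=(t-s)^{-n}\det J(s,t)$ is symmetric, and it is the Jacobian of the exponential map at $(t-s)\gamma'(s)$. So the D'Atri condition gives $\Theta(s,s+r)=\Theta(s,s-r)=\Theta(s-r,s)$. Writing $\Theta(s,s+r)=\sum c_k(s)r^k$, we get $\sum c_k(s)r^k=\sum c_k(s-r)r^k$, and inductively $c_k'=0$. Thus
\begin{equation}\label{eq.f}
\det Y(t)\det Y(s)\det(W(t)-W(s))=f(t-s)
\end{equation}
for some $f$. The left side is a finite sum of products of a function of $s$ and a function of $t$. Hence the derivatives of $f$ span a finite-dimensional space, and $f$ is an exponential polynomial. Let $\mathcal E$ be the field generated over $\C$ by $t$ and the exponentials in $f$.

Extend $W$ holomorphically to a small disc. As $W'(0)=I$, the matrix $\im W(t)$ is definite with the sign of $\im t$. Let $\mathcal W$ be the Zariski closure of the image of $W$ in the complex symmetric matrices. It is irreducible and stable under conjugation. Choose $t_0$ with $\im t_0>0$ such that $W_0=W(t_0)$ is a smooth point of $\mathcal W$. For $\im s<0$ put
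$$r_s(U)=\det(U-W(s))/\det(U-\overline W_0).$$
These rational functions are regular and nonzero at $W_0$.

Suppose that $\eta\in T_{W_0}\mathcal W$ is killed by all $dr_s$. Then $U\mapsto\tr\big(\eta(W_0-U)^{-1}\big)$ takes the same value at all the points $W(s)$, so it is constant on $\mathcal W$. Differentiating at $\overline W_0$ in the direction $\bar\eta$ gives
$$\tr\big(\eta\,(\im W_0)^{-1}\bar\eta\,(\im W_0)^{-1}\big)=0 .$$
As $\eta$ is symmetric, $\eta=0$. So the function field of $\mathcal W$ is algebraic over the field generated by the $r_s$. By \eqref{eq.f}, $r_s(W(t))\in\mathcal E$. Therefore the entries of $W$, and then those of $W'$, are algebraic over $\mathcal E$. Finally, Jacobi fields have the form $Y(x+Wy)$ with constant $x,y$, and $Y^TY=(W')^{-1}$.
\end{proof}

\subsection{Frequencies of the geodesic flow.}

\begin{notarem}\label{nota.alg}
(1) In this subsection $M=G/H$ is simply connected and exp-algebraic, and $G$ is unimodular. We assume that either $G=\Isom_0(M)$, or $G$ is nilpotent and $H$ is trivial.

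(2) Let $\mathbf G$ be the complex Zariski closure of $\Ad G$. Then $\cA=(\C[\mathbf G]\otimes\C[V])^H$ is a Poisson algebra of analytic functions on $T^*M$. Fix a character $u:G\to S^1$ that is trivial on $H$ and polynomial in the entries of $\Ad g$. Except in Proposition~\ref{prop.char}, we will apply the results with $u=1$. Put $\cB=\C[V]^H[u,u^{-1}]$, a Poisson subalgebra of $\cA$. Both algebras are finitely generated normal domains.

(3) Let $\Omega$ be an algebraic closure of the fraction field of $\cA$. Let $F$ be the fraction field of $\cB$, and $L\subset\Omega$ its algebraic closure. The eigenvalues of $D$ in $L$ form a finite-dimensional $\Q$-vector space $\Lambda$, stable under $\Gal(L/F)$. Let $R$ be the radial derivation along the fibers of $T^*M$, so that $[R,D]=D$.

(4) Finitely many elements of $\Omega$ can be realized simultaneously as analytic functions, called \emph{branches}, near each point outside the zero set of a suitable nonzero element of $\cA$. We may require that the nonzero ones do not vanish at such points, which we call \emph{generic}.
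\end{notarem}

\begin{lemma}\label{lem.gen}
Every algebraically closed $D$-stable field $L'$ with $\C\subset L'\subset\Omega$ is algebraic over the subfield generated by its eigenfunctions and time functions.
\end{lemma}

\begin{proof}
We first show that each $f\in\cA$ is exp-algebraic along each trajectory. By \eqref{eq.ham}, $f$ agrees there with a right $H$-invariant regular function on $\mathbf G$, evaluated at $\Ad g(t)$. The stabilizer $\mathbf K$ of $b$ in $\mathbf G$ has Lie algebra $(\ad\mfh)_\C$. For $G=\Isom_0(M)$ this is Lemma~\ref{lem.basic}(1); for nilpotent $G$ it holds because real nilpotent skew-symmetric operators vanish. So our function is $\mathbf K^0$-invariant, and hence integral over the regular functions on the orbit $\mathbf G/\mathbf K=\mathbf G\cdot b$. Near any point, these are quotients of polynomials in the entries $(g\cdot b)(X,Y)=\la X,Y\ra_{go}$ with nonvanishing denominators. This proves the claim.

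Let $f_j$ generate $\cA$, and let $y_i$ be a transcendence basis of $L'$ over $\C$. Choose a countable field $k\subset\C$ such that $k[f_j]$ is $D$-stable and the algebraic closure $L_0$ of $k(y_i)$ is $D$-stable and algebraic over $k(f_j)$. Choose a point of $T^*M$ at which no nonzero element of $k[f_j]$ vanishes. Restriction to its trajectory extends to a differential embedding of $L_0$ in the Puiseux series in $t$. We now work in that field.

The first integrals in $L_0$ form the algebraically closed field $k_0=L_0\cap\C$. As for any differential subfield, $L_0$ and $\C$ are linearly disjoint over $k_0$. The elements of $K=\C L_0$ are algebraic over a field $\mathcal E=\C(t,e^{\lambda_1t},\dots,e^{\lambda_mt})$. Among $t$ and the exponentials in $\mathcal E$, take a maximal algebraically independent family lying in $K$. Complete it by elements of the same kind to a transcendence basis of $\mathcal E$. By Kolchin--Ostrowski, the added elements are algebraically independent over $K$. So the original family is a transcendence basis of $K/\C$.

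Write a member $e^{\lambda t}$ of this family as a quotient of elements of $L_0\otimes_{k_0}T$, where $T\subset\C$ is a finitely generated $k_0$-algebra containing $\lambda$. A general homomorphism $\phi:T\to k_0$ turns it into an eigenfunction in $L_0$ with eigenvalue $\phi(\lambda)$. If $\lambda\notin k_0$, these eigenvalues fill a cofinite subset of $k_0$. That is impossible, since they span a finite-dimensional $\Q$-space. So $L_0$ contains an eigenfunction that is a constant multiple of $e^{\lambda t}$. In the same way, if $t\in K$ then $L_0$ contains $t+\mathrm{const}$. These elements form a transcendence basis of $L_0/k_0$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem.rec}
\begin{enumerate}
\item $L$ has no time function. Equivalently, $D^2y=0$ implies $Dy=0$ for $y\in L$.
\item If $\partial$ is a derivation of $L$ with $[\partial,D]=cD$, $c\in\C$, then $\partial\lambda=c\lambda$ for all $\lambda\in\Lambda$.
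\item Let $\Sigma$ be a finite Galois-stable family in $\Lambda$. Then $Q_v(x)=\prod_{\lambda\in\Sigma}(x-\lambda)$ is a homogeneous polynomial in $(x,v)$, and its roots are imaginary for all $v\in V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The normal subgroup $\ker u$ is unimodular and acts properly and cocompactly on the sublevel sets of $E$. So the Liouville measure induces finite flow-invariant measures on the quotients. By Poincar\'e recurrence, almost every trajectory $p(t)$ admits $t_j\to\infty$ with $f(p(t_j))\to f(p(0))$ for all $f\in\cB$. Let $y\in L$ be a time function, or an eigenfunction with eigenvalue $\lambda$. Along a recurrent trajectory through a generic point $p$, a branch of $y$ equals $y(p)+t$, respectively $y(p)e^{\lambda(p)t}$. The equation of $y$ over $\cB$ persists for all $t$, and it shows that this function is bounded along $t_j$. This excludes time functions. Applied to $y$ and $1/y$, it also shows that all branches of $\lambda$ are imaginary.

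(2) If $Dz=\lambda z$, then $D(\partial z/z)=\partial\lambda-c\lambda$. This is a first integral, so it vanishes by (1).

(3) The coefficients lie in $\cB$ by Lemma~\ref{lem.val}. Now apply (2) to $R$ and, if $u\ne1$, to $u\,\partial/\partial u$.
\end{proof}

\begin{lemma}\label{lem.uniform}
Let $E'\in\R[V]^H$ have a complete flow and satisfy $D_{E'}=D$ on $\cB$. Let $f\in\cA$ be algebraic over the field generated by the eigenfunctions of $D_{E'}$ with eigenvalues in $\Lambda$; this holds for every $f\in\cB$. Then there are $d$ and a finite Galois-stable set $\Sigma=-\Sigma\subset\Lambda$ such that $f$ has type $(Q_v,d)$ along the $E'$-trajectory through any point $g\cdot v$.
\end{lemma}

\begin{proof}
The assertion about $\cB$ follows from Lemmas~\ref{lem.gen} and \ref{lem.rec}(1). Clearing denominators gives a relation
\begin{equation}\label{eq.rel}
\sum_{k=0}^d\Big(\sum_{\lambda\in\Sigma}z_{k\lambda}\Big)f^k=0,\qquad D_{E'}z_{k\lambda}=\lambda z_{k\lambda},
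\end{equation}
with nonzero leading coefficient, and with $z_{k\lambda}\in L$ if $f\in\cB$. This gives the claim at generic points. Lemma~\ref{lem.type}(1) gives it everywhere.
\end{proof}

The next result says, in effect, that $E$ is quadratic in the action variables.

\begin{prop}\label{prop.tau}
Let $\lambda,\mu\in\Lambda$, and let $z\in L$ be an eigenfunction with eigenvalue $\lambda$. Then $\tau(\lambda,\mu)=D_\mu z/z$ does not depend on the choice of $z$. It is killed by $R$, has real branches, and Poisson commutes with all of $L$.
\end{prop}

\begin{proof}
Let $\mathcal I\subset L$ be the Poisson field of first integrals and $\mathcal Z$ its center. Then $E\in\mathcal Z$. Lemma~\ref{lem.rec}(2), applied to $D_f$ with $f\in\mathcal I$, gives $\Lambda\subset\mathcal Z$. The map $\delta_\lambda f=\{z,f\}/z$ is a derivation of both the product and the bracket. It preserves $\mathcal I$, because $D\delta_\lambda f=\{\lambda,f\}=0$ there, and so it preserves $\mathcal Z$. On $\mathcal Z$ it is independent of $z$ and additive in $\lambda$.

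Let $z'$ have eigenvalue $\mu$, and put $y=\{z,z'\}/zz'$. Then $Dy=\delta_\lambda\mu-\delta_\mu\lambda\in\mathcal I$, so $y\in\mathcal I$. Hence $[\delta_\lambda,\delta_\mu]=\{y,\cdot\}$ vanishes on $\mathcal Z$, and $\tau(\lambda,\mu)=\delta_\lambda\delta_\mu E$ is symmetric. Since $R\mu=\mu$ and $Rz/z\in\mathcal I$, we also have $R\tau(\lambda,\mu)=\{Rz/z,\mu\}=0$.

Extend $\delta$ and $\tau$ linearly to $\Lambda\otimes\C$, and write $\hat a=\delta_aE$. The Galois group acts on $\Lambda\otimes\R$ through a finite group. Choose an invariant inner product and an orthonormal basis, with corresponding derivations $\delta_j$, and set
$$T_1=\sum_j\delta_j^2E,\qquad T_2=\sum_{j,k}(\delta_j\delta_kE)^2 .$$
These are Galois invariant, so they lie in $F$.

\smallskip
\noindent{\bf Claim.} $T_1$ and $T_2$ are constants.
\smallskip

Let $\nu$ be the valuation at a height one prime of $\cB$. Take a finite Galois extension of $F$ containing eigenfunctions for a basis of $\Lambda$, and embed it in $K((\pi^{1/e}))$. The automorphism that multiplies $\pi^{1/e}$ by a primitive $e$-th root of unity $\zeta$ acts orthogonally on $\Lambda\otimes\C$. Choose a basis of eigenvectors $a$, with eigenvalues $\zeta^{ew(a)}$, $0\le w(a)<1$. By Lemma~\ref{lem.val} and equivariance,
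$$\hat a\in\pi^{w(a)}K[[\pi]],\qquad\tau(a,a')\in\pi^{w(a)+w(a')}K((\pi)).$$
If $w(a)=0$, then $D_{\hat a}$ preserves $K[[\pi]]$, and $\tau(a,a')$ is a linear combination of its eigenvalues. So $\nu(\tau(a,a'))\ge0$ by Lemma~\ref{lem.val}, and therefore $\nu(\tau(a,a'))\ge w(a')$. If $w(a),w(a')>0$, then \eqref{eq.val} gives $\nu(\tau(a,a'))\ge w(a)-1$, and therefore $\nu(\tau(a,a'))\ge w(a)+w(a')-1$. Put $s(a)=w(a)-\frac12$ if $w(a)>0$, and $s(a)=0$ otherwise. For any two eigenvectors we have shown that
$$\nu(\tau(a,a'))\ge s(a)+s(a').$$
The dual basis $a^*$ satisfies $s(a^*)=-s(a)$. Hence $T_1=\sum\tau(a,a^*)$ and $T_2=\sum\tau(a,a')\tau(a^*,a'^*)$ have nonnegative valuation. By normality they lie in $\cB$. Being killed by $R$, they are Laurent polynomials in $u$. Being first integrals, they are constant. This proves the claim.

Since the $\delta_j$ commute,
$$0=\tfrac12\sum_l\delta_l^2T_2=\sum_{j,k,l}(\delta_j\delta_k\delta_lE)^2+\sum_{j,k}(\delta_j\delta_kE)\,\delta_j\delta_kT_1=\sum_{j,k,l}(\delta_j\delta_k\delta_lE)^2 .$$
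The conjugate of a branch of $z$ is a branch of an eigenfunction with eigenvalue $\bar\lambda=-\lambda$. So each $\delta_j$ exchanges real and imaginary branches. Thus the $\delta_j\delta_kE$ are real, while the $\delta_j\delta_k\delta_lE$ are imaginary and must vanish. Hence $\tau(\lambda,\mu)$ commutes with every eigenfunction, and so with $L$ by Lemmas~\ref{lem.gen} and \ref{lem.rec}(1).
\end{proof}

\subsection{Structural results.}

\begin{prop}\label{prop.char}
In the setting of \ref{nota.alg} with $G=\Isom_0(M)$, the character $u$ is trivial.
\end{prop}

\begin{proof}
Suppose that $du=iA$ with $0\ne A\in V$. Then $A$ is $\Ad G$-invariant, and it vanishes on the center of $\mfg$ because $u$ factors through $\Ad$. By \eqref{eq.ham}, $D_fu=i(\partial_Af)u$ for $f\in L$, where $\partial_A$ is the derivative in the direction $A$ on $V$. So Proposition~\ref{prop.tau} gives $\partial_A\tau=0$.

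Take $\Sigma$ and the relation \eqref{eq.rel} for $f=u$ and $E'=E$. Along the geodesic through $A$ we have $u=e^{i|A|^2t}$, which is not algebraic over $\C(t)$. Hence $Q_A$ has a nonzero root. Write the roots of $Q_v$ as $i\mu_1(v),i\mu_2(v),\dots$ with $\mu_1\ge\mu_2\ge\cdots$. Let $m$ be the multiplicity of $\mu_1(A)>0$, and put
$$\Phi=\mu_1+\dots+\mu_m .$$
By Lemma~\ref{lem.rec}(3), the sums of $m$ of the $\mu_j$ are the roots of a hyperbolic polynomial. Its largest root is $\Phi$, which is therefore convex by G\aa rding's theorem \cite{Gar}. This root is simple at $A$, so $\Phi$ is analytic near $A$. By convexity and homogeneity, $\psi=\Phi(A)-\partial_A\Phi$ is nonnegative near $A$ and vanishes at $A$.

\smallskip
\noindent{\bf Claim.} $\psi$ vanishes near $A$.
\smallskip

Otherwise $\psi(A+w)=\psi_k(w)+O(|w|^{k+1})$, where $\psi_k\ge0$ is a nonzero homogeneous polynomial of degree $k\ge1$. Choose $w$ with $\psi_k(w)>0$ and $g_0\in G$ so that $p_\eps=g_0\cdot(A+\eps w)$ is generic for all small $\eps>0$. By \eqref{eq.ham}, the $\Phi$-trajectory through $p_\eps$ is $g_0g_\eps(t)\cdot v_\eps(t)$ with
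$$v_\eps(t)=A+\eps\,w\circ\Ad g_\eps(t).$$
As $\eps\to0$, it is defined on arbitrarily long intervals and $g_\eps(t)\to\exp tX$, where $X$ represents $d\Phi(A)$. Put $u_\eps(t)=u(g_\eps(t))$. Since $u_\eps'=i(\Phi(A)-\psi(v_\eps))u_\eps$,
$$i\eps^{-k}\big(e^{-i\Phi(A)t}u_\eps(t)-1\big)\longrightarrow y(t)=\int_0^t\psi_k(w\circ\Ad\exp sX)\,ds .$$
The function $y$ is analytic, $y'\ge0$ and $y'(0)>0$. So $y$ is strictly increasing.

On the other hand, near $p_\eps$ the function $i\Phi$ is a branch of a sum $\lambda_*$ of $m$ elements of $\Sigma$. Along the $\Phi$-trajectory, an eigenfunction with eigenvalue $\lambda$ is therefore a multiple of $\exp(-it\,\tau(\lambda,\lambda_*)(p_\eps))$. The coefficients of the minimal polynomial of $\tau(\lambda,\lambda_*)$ over $F$ are killed by $R$ and $\partial_A$, so their values at $p_\eps$ do not depend on $\eps$. Thus the real numbers $\tau(\lambda,\lambda_*)(p_\eps)$, $\lambda\in\Sigma$, lie in a fixed finite set. By \eqref{eq.rel}, all the functions $e^{-i\Phi(A)t}u_\eps$ have one type $(Q,d)$, where $Q$ has simple imaginary roots. By Lemma~\ref{lem.type}(1), $y$ has this type too. This contradicts Lemma~\ref{lem.type}(3) and proves the claim.

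So some $\lambda_*\in\Lambda$ satisfies $\partial_A\lambda_*=i\Phi(A)$, and its Galois conjugates satisfy the same equation. By Lemma~\ref{lem.rec}(3), their mean is $i\ell$, where $\ell$ is a real $H$-invariant linear form on $V$. Being a first integral, $\ell$ is a $G$-invariant Killing field. As $\mfg$ contains all Killing fields, $\ell$ is given by a central element $X_0\in\mfg$. But $A(X_0)=\partial_A\ell=\Phi(A)\ne0$, a contradiction.
\end{proof}

\begin{theorem}\label{thm.levi}
Let $M=G/H$ be simply connected and exp-algebraic, with $G=\Isom_0(M)$ unimodular. Then $\gnc$ commutes with $\Rad(\mfg)$, and $\Lev(G)\Nil(G)$ is transitive on $M$.
\end{theorem}

\begin{proof}
Put $\mfn=\Nil(\mfg)$. We first show that all eigenvalues of $\Ad(g)|_\mfn$, $g\in G$, have modulus one. Otherwise some $\Ad(g)|_\mfn$ has spectral radius $e^{\alpha}>1$. The function $\chi=\log\|\Ad(\cdot)|_\mfn\|$ is subadditive and $H$-bi-invariant. As $\Nil(G)$ acts trivially on the quotients of the lower central series of $\mfn$, we have $\chi\ge k\alpha$ on $\Nil(G)g^kH$.

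Let $g_k(t)o$, $0\le t\le l_k$, be a shortest unit speed geodesic from $o$ to the closed orbit $\Nil(G)g^ko$. Its momentum vanishes on $\mfn$, and $l_k\le k\,d(o,go)$. Fix $c>0$ with $c\,d(o,go)\le\alpha/2$, and let $s_k$ minimize $\chi(g_k(s))-cs$ on $[0,l_k]$. Then
$$\chi\big(g_k(s_k)^{-1}g_k(s_k+t)\big)\ge ct\qquad(0\le t\le l_k-s_k).$$
Also $l_k-s_k\to\infty$, since $\chi(g_k(s_k))\le k\alpha/2$. Passing to a limit, we obtain a geodesic $g(t)o$ whose momentum $\xi\in V$ vanishes on $\mfn$, with $\chi(g(t))\ge ct$ for all $t\ge0$.

Apply Lemma~\ref{lem.uniform} to $f(v)=\|v|_\mfn\|^2$. Along the trajectory through $\xi+\eps\eta$, where $\eta\in V$, the function $\eps^{-2}f$ tends to $\|\eta\circ\Ad g(t)|_\mfn\|^2$. So this limit has type $(Q_\xi,d)$. Let $\eta|_\mfn$ run through an orthonormal basis of $\mfn^*$. The sum of the limits is at least $e^{2ct}$, contrary to Lemma~\ref{lem.type}(2).

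The algebra $\gnc$ is spanned by elements that are real diagonalizable in every representation. So it acts trivially on $\mfn$, and by complete reducibility on $\Rad(\mfg)$. Write $\mfg=\gnc\oplus\mfg_0$ as a sum of ideals, and let $\rho$ be the direct sum of the composition factors of the $G$-module $\mfg_0$. It is completely reducible and all its eigenvalues have modulus one. By Burnside's trace argument, $K=\overline{\rho(G)}$ is compact. The kernel of $d\rho$ is $\gnc+\mfn$, and $[K,K]$ has Lie algebra $d\rho(\Lev\mfg)$. A character of the torus $K/[K,K]\rho(H)$ is polynomial in the matrix entries, so it is trivial by Proposition~\ref{prop.char}. Thus the torus is trivial, and $\mfg=\mfh+\Lev(\mfg)+\mfn$.
\end{proof}

\begin{prop}\label{prop.nil}
An exp-algebraic nilmanifold $N=N/\{e\}$ has step at most two.
\end{prop}

\begin{proof}
Assume $N$ is not abelian. Write $V\simeq\mfn=\mfn_1\oplus\mfn_2\oplus\cdots$, orthogonally, so that $\bigoplus_{k\ge j}\mfn_k$ is the $j$-th term of the lower central series. Give the coordinates of $v_j\in\mfn_j$ the weight $j-1$, and let $\nu$ be the valuation given by the lowest weight. Equation~\eqref{eq.ham} reads $\la v',Y\ra=\la v,[v,Y]\ra$, so $D$ raises $\nu$ by at least one. As in the first case of the proof of Lemma~\ref{lem.val}, the same holds in finite extensions. Hence $\nu(\lambda)\ge1$ for $\lambda\in\Lambda$.

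Choose $\Sigma$ in Lemma~\ref{lem.uniform} to serve all coordinates of $v$. Then $q=-\sum_{\lambda\in\Sigma}\lambda^2$ is a nonnegative quadratic form with $Dq=0$ and $\nu(q)\ge2$. So $\mfn_1$ lies in its kernel.

We claim that $q$ is definite on $\mfn_2$. Let $0\ne v_2\in\mfn_2$. The trajectory through $v_1+v_2$ is $e^{tj}v_1+v_2$, where $\la jX,Y\ra=\la v_2,[X,Y]\ra$ defines a nonzero skew-symmetric operator on $\mfn_1$. If $q(v_2)=0$, all roots of $Q_{v_1+v_2}$ vanish. Then $e^{tj}v_1$ is algebraic over $\C(t)$ for every $v_1$, which is false.

The part of weight three of $Dq=0$ is $q(v_2,y)=0$, where $y\in\mfn_2$ is defined by $\la y,Y\ra=\la v_3,[v_1,Y]\ra$. Hence $\mfn_3\perp[\mfn_1,\mfn_2]$, which forces $\mfn_3=0$.
\end{proof}

\subsection{D'Atri spaces that are diffeomorphic to $\R^n$.}

\begin{prop}\label{prop.cartan}
In Theorem~\ref{thm.levi}, assume that $M$ is diffeomorphic to $\R^n$. Let $\mfl$ be a simple ideal of $\gnc$, and $\mfl'$ its centralizer in $\mfg$. There is a Cartan decomposition $\mfl=\mfk+\mfp$ such that
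$$[\mfk,\mfk]\subset\mfh\subset\mfk+\mfl',\qquad b(\mfp,\mfk+\mfl')=0,$$
and $b|_\mfp$ is a multiple of $B|_\mfp$.
\end{prop}

\begin{proof}
Let $V_\mfl\subset V$ consist of the forms that vanish on $\mfl'$. Using $B$, identify $V_\mfl$ with the orthogonal complement in $\mfl$ of the projection of $\mfh$.

\smallskip
\noindent\emph{Case 1: $\mfl\not\simeq\mathfrak{sl}(2,\R)$.} Choose $\mfk$ containing the projection of $\mfh$. As $M$ is contractible, $H$ is a maximal compact subgroup of $G$. It normalizes the compact group with Lie algebra $[\mfk,\mfk]$, so $[\mfk,\mfk]\subset\mfh$. This ideal of $\mfk$ is nonzero, so it has no nonzero fixed vector in the faithful irreducible $\mfk$-module $\mfp$. Hence $b(\mfp,\mfk+\mfl')=0$.

Suppose that $b|_\mfp$ is not $\mfk$-invariant. Then $\mfk$ has a central element $\kappa$ for which $J=\ad\kappa|_\mfp$ is a complex structure, and $V_\mfl=\mfp+\R\kappa$. Write $b|_\mfp=B((U_++U_-)\cdot,\cdot)$, where $U_+$ commutes and $U_-\ne0$ anticommutes with $J$. The symmetric operators $U_+$ and $U_-^2$ commute with $\mfk$, so they are scalars. Thus $\mfp=\mfp_1\oplus J\mfp_1$, and for $x\in\mfp_1$, $y\in J\mfp_1$,
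$$2E(x+y+\zeta\kappa)=c_1B(x,x)+c_2B(y,y)+c_3\zeta^2|B(\kappa,\kappa)|,$$
with $c_1>c_2>0$ and $c_3>0$. Since $\mfp_1$ and $J\mfp_1$ are orthogonal $[\mfk,\mfk]$-modules, $[x,y]\in\R\kappa$. On $V_\mfl$, equation~\eqref{eq.ham} becomes $v'=[v,c_1x+c_2y-c_3\zeta\kappa]$. In particular,
$$\zeta'=(c_1-c_2)\frac{B(Jx,y)}{|B(\kappa,\kappa)|},\qquad y'=(c_1+c_3)\,\zeta Jx .$$
Each $0\ne x_0\in\mfp_1$ is an equilibrium. Along the trajectory through $x_0+\eps\kappa$, the function $\zeta/\eps$ therefore tends to $\cosh mt$ with $m>0$. As $\zeta$ is a multiple of $v(\kappa)\in\cB$, this contradicts Lemmas~\ref{lem.uniform} and \ref{lem.type}.

\smallskip
\noindent\emph{Case 2: $\mfl\simeq\mathfrak{sl}(2,\R)$.} Choose an $\Ad H$-fixed $\kappa_0\in\mfl$ with $B(\kappa_0,\kappa_0)<0$. We use two $G$-equivariant maps $T^*M\to\mfl$. One is $\kappa(g\cdot v)=\Ad(g)\kappa_0$. The other, $\Xi$, is $B$-dual to the restriction of the momentum to $\mfl$. The function $C=\frac12B(\Xi,\Xi)$ lies in $\cB$, and its flow is $p\mapsto\exp(t\,\Xi(p))\cdot p$. So $D_C$ vanishes on $L$. As a quadratic form on $V$, $C$ has rank at least two, so it is squarefree.

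The eigenvalues of $\ad\Xi$ are $0,\pm a$, with $a^2=C$. Take eigenvectors $e_\pm$ with $B(e_+,e_-)=1$ whose coordinates are algebraic over those of $\Xi$, and write
$$\kappa=\alpha\,\Xi+z_+e_++z_-e_- .$$
Then $\alpha$ and $z_+z_-=\frac12B(\kappa_0,\kappa_0)-C\alpha^2\ne0$ lie in the fraction field $F_\R$ of $\R[V]^H$. Since $D_Cz_+=az_+$, the element $z_+$ is transcendental over $L$. We have
$$\frac{Dz_\pm}{z_\pm}=\frac{B(D\kappa,z_\mp e_\mp)}{z_+z_-},\qquad z_\mp e_\mp=\frac{\ad\Xi\,(\ad\Xi\mp a)\kappa}{2C}.$$
By equivariance, $Dz_\pm/z_\pm=\omega_0\pm\omega_1a$, where $\omega_0,\omega_1\in F_\R$ are homogeneous of degrees $1$ and $0$.

\smallskip
\noindent{\bf Claim.} There are $w\in L\setminus\{0\}$ and $c\in\R$ such that $z=wz_+$ satisfies $Dz=caz$.
\smallskip

By Lemma~\ref{lem.gen}, the algebraic closure of $L(z_+)$ contains an eigenfunction or time function $y\notin L$. If its eigenvalue is not in $L$, replace $y$ by that eigenvalue. Expand $y$ as a Puiseux series in $z_+$ over $L$. As $D$ acts termwise, each nonzero term $y_sz_+^s$ with $s\ne0$ is an eigenfunction with eigenvalue in $L$. So $\omega_0+\omega_1a$ is congruent to a first integral in $L$ modulo the $\Q$-space $\mathcal D=\{Dw/w:0\ne w\in L\}$. Also $2\omega_0=D(z_+z_-)/z_+z_-\in\mathcal D$. Average the congruence over $\Gal(L/F_\R)$, weighted by the sign $\gamma\mapsto\gamma(a)/a$. The first integral then becomes $ca$ with $c\in F_\R$.

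Thus $ca=\omega_0+\omega_1a+Dw/w$ for some $w\in L$. The first integral $(R-1)(ca)$ equals $D(Rw/w)$, so it vanishes, and $Rc=0$. Lemma~\ref{lem.val}, applied to $\cA$, shows that $c^2C$ is a polynomial on $V$. As $C$ is squarefree, $c$ is a polynomial of degree zero. This proves the claim.

Put $E'=E-cC$. Then $D_{E'}$ agrees with $D$ on $L$, and it kills $z$ and $\Xi$. So Lemma~\ref{lem.uniform} applies to the coordinates of $\kappa$. By Lemma~\ref{lem.type}(2), none of them grows exponentially along an $E'$-trajectory.

Let $U$ be $V$ or $V_\mfl$. Suppose that $0\ne\xi\in U$ lies in the kernel of the form $(E-c'C)|_U$, where $c'>0$. Then $d(E-c'C)(\xi)$ is represented by some $X\in\mfl'$ with $\xi\circ\ad X=0$; for $U=V$ take $X=0$. The flows of $E-c'C$ and $C$ commute, so along the $E'$-trajectory through $\xi$
$$\kappa(t)=\Ad\big(\exp t(c'-c)\Xi(\xi)\big)\kappa_0 .$$
Since $C(\xi)>0$, this grows exponentially unless $c'=c$. Thus every positive eigenvalue of $C$ relative to $E$, on $V$ or on $V_\mfl$, equals $1/c$.

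On $V_\mfl$ there are two positive eigenvalues. Hence $c>0$, $E'\ge0$ on $V$, and $E'$ vanishes on a $B$-positive plane $\mfp\subset V_\mfl$. Let $\mfk$ be the orthogonal complement of $\mfp$ in $\mfl$; then $\mfh\subset\mfk+\mfl'$. By semidefiniteness $\mfp$ lies in the kernel of $E'$, so $E'(v)$ depends only on $v|_{\mfk+\mfl'}$. Therefore $E=cC+E'$ is the sum of $\frac c2\|v|_\mfp\|_B^2$ and a form in $v|_{\mfk+\mfl'}$. Dualizing gives the assertion.
\end{proof}

\begin{theorem}\label{thm.rn}
Let $M=G/H$ be diffeomorphic to $\R^n$, where $G=\Isom_0(M)$. The following are equivalent:
\begin{enumerate}
\item[(i)] $G$ is unimodular and $G/H$ is exp-algebraic.
\item[(ii)] $M$ is isometric to some $M(P,N,Z)$.
\item[(iii)] $G$ is unimodular and all inner products of Jacobi fields are exponential polynomials.
\end{enumerate}
The projection $M(P,N,Z)\to P$ is a Riemannian submersion with totally geodesic fibers isometric to $N$.
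\end{theorem}

\begin{proof}
For the metric \eqref{eq.model}, the orthogonal complement of $\mfn$ consists of the vectors $X-\sum\alpha_i(X)Z_i$. They have length $|X|_P$ and commute with $\mfn$. With Koszul's formula this gives the last assertion, whatever the step of $N$. Clearly (iii) implies (i).

Assume (i), and put $\mfn=\Nil(\mfg)$. Let $\gnc=\mfk+\mfp$ be the sum of the decompositions in Proposition~\ref{prop.cartan}, and let $\mfg_0$ be the complementary ideal. Then $\mfh\subset\mfk+\mfg_0$, $b(\mfp,\mfk+\mfg_0)=0$, and $b|_\mfp$ defines a symmetric space $P$. If $X$ is central in $\mfk$, then $\ad X$ kills $\mfk+\mfg_0$ and is skew-symmetric on $\mfp$. By Lemma~\ref{lem.basic}(1), $X-\varphi(X)\in\mfh$ for a unique $\varphi(X)$ in the center of $\mfg$. Extend $\varphi$ by zero on $[\mfk,\mfk]+\mfp$. Then $\varphi=\sum B(\kappa_i,\cdot)Z_i$ with $Z_i$ central in $\mfn$.

The maximal compact subgroup $H$ contains the compact part of some Levi factor. So Theorem~\ref{thm.levi} gives $\mfg=\mfh+\gnc+\mfn=\mfh\oplus\mfp\oplus\mfn$. Let $\mfs$ be an Iwasawa subalgebra of $\gnc$. For $X\in\mfs$ and $Y\in\mfn$,
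$$X+Y\equiv X_\mfp+(Y+\varphi(X))\bmod\mfh .$$
Hence $\mfs\oplus\mfn$ is a complement to $\mfh$, and $b$ restricts on it to \eqref{eq.model}. The simply connected group $S\times N$ acts transitively with discrete isotropy, and so simply transitively. The orbit $No$ is totally geodesic, so $N/\{e\}$ is exp-algebraic. Proposition~\ref{prop.nil} now gives (ii).

Assume (ii), and put $\varphi=\sum B(\kappa_i,\cdot)Z_i$. Let $G'$ be the simply connected group with Lie algebra $(\mfk+\mfp)\oplus\mfn$, and let $H'$ be the connected subgroup with Lie algebra $\{X-\varphi(X):X\in\mfk\}$. Then $M=G'/H'$, so $G$ is unimodular by Lemma~\ref{lem.basic}(2). On the annihilator of $\mfh'$ we have $v|_\mfk=v\circ\varphi$. So $E$ is the sum of $\frac12\|v|_\mfn\|^2$ and a linear combination of the $v(Z_i)^2$ and of the Casimir functions of the simple ideals. These functions Poisson commute. Hence every geodesic has the form
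\begin{equation}\label{eq.geod}
g_0\exp(tX)\,n(t)\,o,\qquad X\in\mfk+\mfp+\mfz,
\end{equation}
where $n(t)$ is a geodesic of $N$ through $e$. Write $\mfn=\mfv\oplus\mfz$ orthogonally, and define $j(\eta)$ on $\mfv$ by $\la j(\eta)y_1,y_2\ra=\la\eta,[y_1,y_2]\ra$. The geodesic of $N$ with initial velocity $y+\eta$ has exponential coordinates
\begin{equation}\label{eq.nilgeod}
y(t)=\int_0^te^{sj(\eta)}y\,ds,\qquad t\eta+\frac12\int_0^t[y(s),y'(s)]\,ds .
\end{equation}
So the left logarithmic derivative of $g_0\exp(tX)n(t)$ with respect to any parameter is an exponential polynomial in $t$. This gives (iii).
\end{proof}

\begin{theorem}\label{thm.conv}
$M(P,N,Z)$ is a D'Atri space if and only if $N^\sigma$ is a D'Atri space for every $\sigma\in[0,\infty)^r$.
\end{theorem}

\begin{proof}
We must decide when the Jacobian $\theta$ of $\exp_o$ is even near $0$. As a manifold, $M=P\times\mfv\times\mfz$, with the product volume. The projection to $P\times\mfv$ is a Riemannian submersion with connection form $dz-\frac12[y,dy]+\sum\alpha_iZ_i$.

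Consider the geodesic with initial velocity $(x,y,\eta)$ in the orthogonal decomposition $T_oP\oplus\mfv\oplus\mfz$. The connection form has the constant value $\eta$ on it. Its projection is a magnetic geodesic for the curvature paired with $\eta$, and this two-form is a sum of forms on the separate factors. So the $P_i$-component depends only on $x_i$ and $\eta_i=\la\eta,Z_i\ra$. The component in the non-Hermitian part of $P$ is a geodesic with initial velocity $x_0$, and the $\mfv$-component is as in \eqref{eq.nilgeod}. At time $1$, the $\mfz$-component is
$$\eta+\frac12\int_0^1[y(s),y'(s)]\,ds-\sum_i\Big(\int\alpha_i\Big)Z_i .$$
Let $T(y,\eta)$ be the $\eta$-derivative of the second term with $y(1)$ held fixed. Let $m_i(x_i,\eta_i)$ be the $\eta_i$-derivative of $-\int\alpha_i$ with the endpoint in $P_i$ held fixed. Put
$$\Psi_\sigma(y,\eta)=\det\Big(I+T(y,\eta)+\sum_i\sigma_iZ_i\otimes Z_i\Big).$$
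The chain rule gives
\begin{equation}\label{eq.theta}
\theta(x,y,\eta)=\theta_0(x_0)\,\theta_\mfv(\eta)\prod_i\theta_i(x_i,\eta_i)\cdot\Psi_{(m_1,\dots,m_r)}(y,\eta),
\end{equation}
where $\theta_0,\theta_\mfv,\theta_i$ are the Jacobians of the endpoint maps of the factors at fixed $\eta$. The function $\theta_0$ is even, and so is $\theta_\mfv=\det\int_0^1e^{sj(\eta)}ds$. The same computation, with $\eta$ the central momentum, shows that the Jacobian for $N^\sigma$ is a constant multiple of $\theta_\mfv\Psi_\sigma$. So $N^\sigma$ is a D'Atri space exactly when $\Psi_\sigma$ is even.

The functions $\theta_i$ and $m_i$ depend only on $P_i$ and $\alpha_i$, so we may study them on $M(P_i,\R,s)$, $s\in\R$. By \eqref{eq.geod} this is a G.O. manifold, hence a D'Atri space. So $\theta_i(1+s^2m_i)$ is even in $(x_i,\eta_i)$ for all $s\ne0$, and both $\theta_i$ and $m_i$ are even. In a horizontal direction $x_i$, the Ricci curvature of this space is that of $P_i$ minus $\frac12s^2|d\alpha_i(x_i,\cdot)|^2$. The expansion $\theta(v)=1-\frac16\operatorname{Ric}(v,v)+O(|v|^3)$ therefore gives
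$$m_i(x_i,0)=\tfrac1{12}|d\alpha_i(x_i,\cdot)|^2+O(|x_i|^3).$$
Thus $m_i(\cdot,\eta_i)$ is nonconstant for small $\eta_i$.

If all $\Psi_\sigma$ with $\sigma\in[0,\infty)^r$ are even, then so are all $\Psi_\sigma$, since they are polynomial in $\sigma$. By \eqref{eq.theta}, $\theta$ is even. Conversely, let $\theta$ be even and fix a small $(y,\eta)$. The polynomial $\sigma\mapsto\Psi_\sigma(y,\eta)-\Psi_\sigma(-y,-\eta)$ vanishes on a product of nondegenerate intervals, hence identically.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Combine Theorems~\ref{thm.jacobi}, \ref{thm.rn} and \ref{thm.conv}, noting that $N^0=N$.
\end{proof}

\begin{corollary}\label{cor.k}
In each of the following cases, $M$ is isometric to some $M(P,N,Z)$.
\begin{enumerate}
\item $M$ is complete and diffeomorphic to $\R^n$, and each geodesic has the form $\exp(tX_1)\cdots\exp(tX_k)p$ with Killing fields $X_j$. Here $k$ may depend on the geodesic.
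\item $M$ is the universal cover of a complete, aspherical, locally homogeneous D'Atri space of finite volume.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) $M$ is homogeneous, and inner products of Killing fields are exponential polynomials along geodesics. Apply Lemma~\ref{lem.basic}(2) and Theorem~\ref{thm.rn}.

(2) $M$ is homogeneous and contractible, hence diffeomorphic to $\R^n$. Its isometry group has a lattice, so it is unimodular.
\end{proof}

Closed totally geodesic submanifolds of G.O. manifolds are G.O. manifolds \cite[Theorem 11]{BN}. So the case $k=1$ of (1) recovers \cite[Theorem 1.1]{GN}.

\begin{example}\label{ex.H}
Let $N$ be of Heisenberg type, that is, $j(\eta)^2=-|\eta|^2I$. By \eqref{eq.nilgeod}, $|y(1)|^2=|y|^2f_1(|\eta|^2)$ and $\frac12\int_0^1[y(s),y'(s)]\,ds=|y(1)|^2f_2(|\eta|^2)\,\eta$, with $f_1,f_2$ analytic near $0$. Hence $T$ is even, and $M(P,N,Z)$ is a D'Atri space for every $P$ and every $Z$. If $\dim\mfz$ is a positive multiple of four, then $N$ is not a G.O. manifold \cite{Kap}. As $N$ is totally geodesic in $M(P,N,Z)$, neither is the latter.
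\end{example}

\begin{remark}\label{rem.DR}
A nonsymmetric Damek--Ricci space $M$ is a homogeneous D'Atri space diffeomorphic to $\R^n$. It is irreducible, with nonpositive curvature and exponential volume growth \cite{BTV}. Suppose it had a fibration as in Theorem~\ref{thm.main}(1). By O'Neill's formula for mixed sectional curvatures, the horizontal distribution would be integrable, so $M$ would be a product $P\times N$. Irreducibility would make $M$ symmetric or a nilmanifold, and it is neither. So Theorem~\ref{thm.main} is false without unimodularity.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AK} T.~Arias-Marco, O.~Kowalski, Classification of 4-dimensional homogeneous D'Atri spaces, Czechoslovak Math. J. 58 (2008), 203--239.

\bibitem{AS} A.~Arvanitoyeorgos, N.P.~Souris, Two-step homogeneous geodesics in homogeneous spaces, arXiv:1611.04325.

\bibitem{BN} V.N.~Berestovskii, Yu.G.~Nikonorov, On $\delta$-homogeneous Riemannian manifolds, Differential Geom. Appl. 26 (2008), 514--535.

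\bibitem{BTV} J.~Berndt, F.~Tricerri, L.~Vanhecke, Generalized Heisenberg groups and Damek--Ricci harmonic spaces, Lecture Notes in Math. 1598, Springer, 1995.

\bibitem{Dru} M.J.~Druetta, D'Atri spaces of Iwasawa type, Differential Geom. Appl. 27 (2009), 653--660.

\bibitem{Gar} L.~G\aa rding, An inequality for hyperbolic polynomials, J. Math. Mech. 8 (1959), 957--965.

\bibitem{Gor85} C.S.~Gordon, Naturally reductive homogeneous Riemannian manifolds, Canad. J. Math. 37 (1985), 467--487.

\bibitem{Gor96} C.S.~Gordon, Homogeneous Riemannian manifolds whose geodesics are orbits, in: Topics in geometry, Birkh\"auser, 1996, 155--174.

\bibitem{GN} C.S.~Gordon, Yu.G.~Nikonorov, Geodesic orbit Riemannian structures on $\R^n$, J. Geom. Phys. 134 (2018), 235--243; arXiv:1803.01023.

\bibitem{Heb} J.~Heber, On harmonic and asymptotically harmonic homogeneous spaces, Geom. Funct. Anal. 16 (2006), 869--890.

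\bibitem{Kap} A.~Kaplan, On the geometry of groups of Heisenberg type, Bull. London Math. Soc. 15 (1983), 35--42.

\bibitem{KPP} G.~Knieper, J.H.~Park, N.~Peyerimhoff, Horospherical mean curvature functions and D'Atri spaces, arXiv:2510.04572.

\bibitem{Knop} F.~Knop, The asymptotic behavior of invariant collective motion, Invent. Math. 116 (1994), 309--328.

\bibitem{Kol} E.R.~Kolchin, Algebraic groups and algebraic dependence, Amer. J. Math. 90 (1968), 1151--1164.

\bibitem{KPV} O.~Kowalski, F.~Pr\"ufer, L.~Vanhecke, D'Atri spaces, in: Topics in geometry, Birkh\"auser, 1996, 241--284.

\bibitem{Mok} N.~Mok, Extension of germs of holomorphic isometries up to normalizing constants with respect to the Bergman metric, J. Eur. Math. Soc. 14 (2012), 1617--1656.

\bibitem{Nik} Y.~Nikolayevsky, Two theorems on harmonic manifolds, Comment. Math. Helv. 80 (2005), 29--50.

\bibitem{XDY} M.~Xu, S.~Deng, Z.~Yan, Geodesic orbit Finsler metrics on Euclidean spaces, arXiv:1807.02976.

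\end{thebibliography}

\end{document}
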